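# A greedy proof that componentwise polymatroidal ideals have linear quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ficarra proved the conjecture of Bandari and Herzog that componentwise polymatroidal ideals have linear quotients. We give a short direct proof. Each minimal generator is built from 1, one variable at a time, by a greedy rule, and the resulting sequences are ordered lexicographically. The proof uses only the defining exchange axiom, and uses it in one place. It needs no induction on ideals and no dual exchange property.

## 1. Introduction

Let $I$ be a nonzero monomial ideal of $K[x_1,\dots,x_n]$, where $K$ is a field, and let $G(I)$ be its set of minimal monomial generators. We write $u_i$ for the exponent of $x_i$ in a monomial $u$.

The ideal $I$ is *componentwise polymatroidal* if, for each $d$, its monomials of degree $d$ generate a polymatroidal ideal (or zero). Written out, as in [BH, BQ], this is the following exchange axiom.

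> **(E)** If $w,u\in I$ are monomials of the same degree and $w_i>u_i$, then there is $j$ with $w_j<u_j$ and $x_jw/x_i\in I$.

The ideal $I$ has *linear quotients* if $G(I)$ can be ordered so that, for each $v\in G(I)$, the colon ideal
$$Q(v)=(u\in G(I) : u \text{ precedes } v):v$$
is generated by variables. Since $Q(v)$ is generated by the monomials $u/\gcd(u,v)$ with $u$ preceding $v$, this amounts to the following condition.

> **(L)** If $u$ precedes $v$, then there is $i$ with $u_i>v_i$ such that $x_iv$ is divisible by a generator preceding $v$.

**Theorem** (Ficarra [F]). *Every componentwise polymatroidal ideal has linear quotients.*

### Previous work

For ideals generated in one degree, the theorem is due to Herzog and Takayama [HT]. Bandari and Herzog [BH] raised the general problem and solved it for ideals that are componentwise of Veronese type. Bandari and Qureshi [BQ] solved it in two variables, and for ideals whose components have the strong exchange property.

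Ficarra's proof of the general case is by induction. It removes the common factor of the generators and splits the ideal as $I=x_1I_1+I_2$. It then proves that $I_2\subseteq I_1$ and that $x_1I_1$ and $I_2$ are again componentwise polymatroidal, the latter in a smaller ring. Finally it concatenates their orders. The proof relies on two exchange properties for monomials of unequal degrees [BQ, Propositions 1.2 and 1.5]. The second of these relies in turn on the dual exchange lemma of Herzog and Hibi [HH2].

Crupi and Ficarra [CF] observed that this argument also gives vertex splittability. Qureshi and Bandari [QB] ran the same induction using only the second property, the *non-pure dual exchange property*, and so extended the theorem to all ideals with that property. Theirs is the most economical earlier proof that I know. It keeps the splitting and its three verifications, and it still needs [BQ, Proposition 1.5] and the dual exchange lemma to reach the Theorem.

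### What is new

The contribution of this note is the proof in Section 2. It defines an explicit order on $G(I)$ and deduces (L) from (E) in two steps. It quotes no other result and introduces no auxiliary ideal, so no property has to be shown to pass to smaller ideals.

Section 3 is not needed for the Theorem. It reads off the colon ideals $Q(v)$, gives an example, and recovers the extension in [QB] by the same method.

The method adapts two classical ideas. One is the greedy algorithm for matroids and polymatroids [Ed]. The other is the lexicographic ordering of bases of matroids and greedoids [Bj, BKL]; see also the greedy shellings in [W]. The preference for low degree in our greedy rule is suggested by Ficarra's choice of $x_1$ as a variable dividing a generator of least degree.

## 2. Proof of the Theorem

**The order.** For a monomial $m$, put
$$h(m)=\text{the least degree of a monomial of } I \text{ divisible by } m.$$
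Fix a total order $\prec$ on all monomials in which smaller values of $h$ come first. Ties are broken arbitrarily.

A *path* is a finite sequence of monomials that starts at $1$, multiplies by one variable at each step, and ends with its first term in $I$. Order the paths lexicographically: compare them by $\prec$ at the first position where they differ.

For a monomial $f\in I$, let $P(f)$ be the first of the finitely many paths consisting of divisors of $f$. A partial path of divisors of $f$ can always be completed within the divisors of $f$, because $f\in I$. Hence $P(f)$ is greedy: the term after $m$ is the $\prec$-first of the monomials $mx_i$ that divide $f$.

If $v\in G(I)$, then $P(v)$ ends at $v$, so distinct generators have distinct paths. **Order the generators $v$ by their paths $P(v)$.**

**Step 1. For every monomial $f\in I$, the path $P(f)$ ends at a minimal generator.**

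Among the monomials of $I$ dividing $f$, choose $u$ of least degree, say $d$. We claim that $h\le d$ on every term of $P(f)$. The last term then has degree at most $d$, so none of its proper divisors lies in $I$.

Clearly $h(1)\le d$. Let $m\notin I$ be a term with $h(m)\le d$. By greediness, it suffices to find one variable $x$ with $mx\mid f$ and $h(mx)\le d$.

Since $I$ is an ideal, $m$ divides a monomial $w\in I$ of degree exactly $d$. As $m\ne w$, some $mx_i$ divides $w$. If $mx_i\mid f$, take $x=x_i$. Otherwise $w_i>m_i=f_i\ge u_i$, and (E) gives $j$ with $w_j<u_j$ and $x_jw/x_i\in I$. Take $x=x_j$. Indeed, $mx_j$ divides $x_jw/x_i$, which has degree $d$, and it divides $f$ because $m_j\le w_j<u_j\le f_j$.

**Step 2. The order satisfies (L).**

Let $u$ precede $v$. Say that $P(u)$ and $P(v)$ agree up to the term $m$ and differ at the next term, which is $mx_i$ in $P(u)$. If $f\in I$ is a multiple of $mx_i$, we can follow $P(u)$ up to $mx_i$ and complete it within the divisors of $f$. The resulting path precedes $P(v)$. Thus
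$$f\in I,\quad mx_i\mid f\qquad\Longrightarrow\qquad P(f)<P(v). \tag{$*$}$$

Taking $f=v$ in $(*)$ shows that $mx_i\nmid v$. Since $m\mid v$ and $mx_i\mid u$, we get $v_i=m_i<u_i$.

Now take $f=x_iv$, which is a multiple of $mx_i$. By Step 1, $P(f)$ ends at some $w\in G(I)$. This path consists of divisors of $w$, so $P(w)\le P(f)<P(v)$. Hence $w$ precedes $v$ and divides $x_iv$. This proves (L), and the Theorem. ∎

## 3. Complements

### The definition by discrete polymatroids

In [F], an ideal is called polymatroidal if the exponent vectors of its minimal generators are the bases of a discrete polymatroid. This is equivalent to the exchange axiom [HH1, Theorem 2.3], but our proof does not need the equivalence.

With that definition, the divisors of the degree $d$ monomials of $I$ form a discrete polymatroid. These divisors are exactly the monomials with $h\le d$. In Step 1, both $m$ and $u$ belong to this polymatroid, and $\deg m<\deg u$. The defining augmentation axiom gives a variable $x$ such that $mx$ belongs to the polymatroid and divides $\operatorname{lcm}(m,u)$, hence $f$. This replaces the last paragraph of Step 1.

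### The colon ideals

**Corollary.** *In the order of Section 2, $Q(v)$ is generated by the variables $x$ such that $mx\prec m'$ for some two consecutive terms $m,m'$ of $P(v)$.*

*Proof.* For each $u$ preceding $v$, the variable $x_i$ found in Step 2 has this form and divides $u/\gcd(u,v)$.

Conversely, let $x$ have this form. Follow $P(v)$ up to $m$, go to $mx$, and complete the path within the divisors of $xv$. This shows that $P(xv)<P(v)$. As in Step 2, the last term of $P(xv)$ is a generator that precedes $v$ and divides $xv$. So $x\in Q(v)$. ∎

### An example

Let $I=(x^2y^2)+(x,y)^5\subset K[x,y]$. Its nonzero components are $(x^2y^2)$ and the powers $(x,y)^d$ with $d\ge5$, so it is componentwise polymatroidal. Here $h=4$ on the divisors of $x^2y^2$, and $h=5$ on all other monomials of degree at most $5$. Break ties in favour of higher powers of $x$. The resulting order is as follows.

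| $v$ | successive variables of $P(v)$ | $Q(v)$ |
|---|---|---|
| $x^2y^2$ | $x,x,y,y$ | $0$ |
| $x^4y$ | $x,x,y,x,x$ | $(y)$ |
| $x^5$ | $x,x,x,x,x$ | $(y)$ |
| $xy^4$ | $x,y,y,y,y$ | $(x)$ |
| $y^5$ | $y,y,y,y,y$ | $(x)$ |

The example also shows that one cannot simply list the generators by a monomial order, as one does in a single degree. Up to swapping $x$ and $y$, such a list has $x^5$ first among the generators of degree $5$. If $x^2y^2$ precedes $x^5$, then $Q(x^5)=(y^2)$. Otherwise $Q(x^2y^2)$ contains $x^3$ but not $x$. In neither case are all the colon ideals generated by variables.

### The non-pure dual exchange property

Step 2 uses neither (E) nor the function $h$. It therefore proves the following criterion for an arbitrary monomial ideal $I$.

> *If, for some total order $\prec$ on the monomials, every path $P(f)$ ends at a minimal generator, then $I$ has linear quotients.*

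This gives a short proof of the extension mentioned in the introduction.

**Proposition** (Qureshi and Bandari [QB]). *Suppose that for all $w,u\in G(I)$ with $\deg w\le\deg u$, and all $i$ with $u_i<w_i$, there is $j$ with $u_j>w_j$ and $x_iu/x_j\in I$. Then $I$ has linear quotients.*

*Proof.* Redefine $h(m)$ as the least degree of a *minimal generator* divisible by $m$, or $\infty$ if there is none, and choose $\prec$ accordingly. Fix a monomial $f\in I$. Let $d$ be the least degree of a monomial of $I$ dividing $f$, and let $U\subseteq G(I)$ be the set of such monomials of degree $d$. We show that every term of $P(f)$ divides a member of $U$. The last term then lies in $U$, and the criterion applies.

The claim holds for the term $1$. Let $m$ and $mx_i$ be consecutive terms, with $m\mid u$ and $u\in U$. We may assume that $mx_i\nmid u$, so $u_i=m_i$.

Since $m\ne u$, some $mx_k$ divides $u$, and greediness gives $h(mx_i)\le h(mx_k)\le d$. So $mx_i$ divides some $w\in G(I)$ with $\deg w\le d$, and $u_i<w_i$. The hypothesis gives $j$ with $u_j>w_j$ and $u'=x_iu/x_j\in I$. The monomial $u'$ has degree $d$, and it divides $f$ because $u_i+1=m_i+1\le f_i$. Hence $u'\in U$. Finally, $mx_i\mid u'$ because $m_j\le w_j<u_j$. ∎

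## References

[BH] S. Bandari and J. Herzog, *Monomial localizations and polymatroidal ideals*, European J. Combin. **34** (2013), 752–763.

[BQ] S. Bandari and A. A. Qureshi, *Ideals with linear quotients and componentwise polymatroidal ideals*, Mediterr. J. Math. **20** (2023), Paper 53.

[Bj] A. Björner, *The homology and shellability of matroids and geometric lattices*, in: Matroid Applications, Cambridge University Press, 1992, 226–283.

[BKL] A. Björner, B. Korte and L. Lovász, *Homotopy properties of greedoids*, Adv. in Appl. Math. **6** (1985), 447–494.

[CF] M. Crupi and A. Ficarra, *Cohen–Macaulayness of vertex splittable monomial ideals*, arXiv:2403.14299.

[Ed] J. Edmonds, *Submodular functions, matroids, and certain polyhedra*, in: Combinatorial Structures and Their Applications, Gordon and Breach, 1970, 69–87.

[F] A. Ficarra, *Shellability of componentwise discrete polymatroids*, Electron. J. Combin. **32**(1) (2025), P1.41; arXiv:2312.13006.

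[HH1] J. Herzog and T. Hibi, *Discrete polymatroids*, J. Algebraic Combin. **16** (2002), 239–268.

[HH2] J. Herzog and T. Hibi, *Cohen–Macaulay polymatroidal ideals*, European J. Combin. **27** (2006), 513–517.

[HT] J. Herzog and Y. Takayama, *Resolutions by mapping cones*, Homology Homotopy Appl. **4** (2002), 277–294.

[QB] A. A. Qureshi and S. Bandari, *Componentwise linear ideals and exchange properties*, J. Algebra Appl., doi:10.1142/S0219498826502014; arXiv:2405.20645.

[W] J. A. White, *The Hopf monoid of megagreedoids*, arXiv:1802.04386.
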